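\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fM}{{\mathfrak M}}

\begin{document}

\title{Regular ternary sums of polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only finitely many primitive sums $f_1(x_1)+f_2(x_2)+f_3(x_3)$ of nonlinear polynomials with integer coefficients, each bounded below on its domain, are regular. No bound is placed on the degrees. The same holds for weighted sums of three figurate numbers of all dimensions and orders. We also determine the degrees for which such a sum represents almost all of its locally represented integers.
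\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\q[x]$ be an integer-valued polynomial of degree at least $2$, and let $I$ be either $\z$ or a half-line of integers containing $\n_0=\{0,1,2,\dots\}$. We call $f$ a {\it summand} with domain $I$ if $f(0)=0$ and $f\ge 0$ on $I$. This is only a normalization. A nonlinear integer-valued polynomial that is bounded below on $\z$, or on a half-line, becomes a summand after a substitution $x\mapsto \pm x+x_0$ and subtraction of its minimum. The {\it content} $g(f)$ is the greatest common divisor of the values of $f$. The {\it height} $H(f)$ is the largest absolute value of a coefficient.

By a {\it sum of rank $s$} we mean a polynomial
$$
F=f_1(x_1)+f_2(x_2)+\cdots+f_s(x_s),
$$
where each $f_i$ is a summand, with domain $I_i$. We put $H(F)=\max H(f_i)$, and we call $F$ {\it primitive} if the contents $g(f_i)$ have no common prime factor. An integer $n\ge0$ is {\it represented} by $F$ if $F=n$ has a solution with $x_i\in I_i$. It is {\it locally represented} if $n\in F(\z_p^s)$ for every prime $p$. A locally represented integer that is not represented is an {\it exception}, and $F$ is {\it regular} if it has no exception.

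The classical summands are the {\it figurate numbers} of dimension $k\ge2$ and order $m\ge3$,
\begin{equation}\label{eqfig}
P_{k,m}(x)=\frac{x(x+1)\cdots(x+k-2)}{k!}\,\bigl((m-2)(x-1)+k\bigr).
\end{equation}
They are the $m$-gonal numbers for $k=2$, the pyramidal numbers for $k=3$, and the simplex numbers for $m=3$. Their domain is $\n_0$. For $k=2$ we also allow the domain $\z$, which gives the generalized $m$-gonal numbers. The theorems of Legendre and Gauss say that the sum of three squares and the sum of three triangular numbers are regular.

How many such theorems are there? Dickson \cite{D} raised this question for ternary quadratic forms. Watson \cite{W} proved that the number of exceptions of a primitive positive ternary form tends to infinity with its discriminant, and Jagy, Kaplansky and Schiemann \cite{JKS} reduced the regular forms to a list of $913$ candidates. Finiteness was proved for ternary triangular forms by Chan and Oh \cite{CO}, for complete ternary quadratic polynomials of fixed conductor by Chan and Ricci \cite{CR}, and for ternary $m$-gonal forms with varying $m$ by He and Kane \cite{HK}. Most recently, M.~Kim \cite{K}, whose definition of regularity we follow, showed that a regular ternary sum of generalized $m$-gonal numbers has $m\le712$.

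All of these results concern degree $2$, where one can use lattices and Watson transformations. In this article we show that finiteness persists when the degrees are allowed to vary freely. Our main theorem is the following.

\begin{thm}\label{thmmain}
Let $D\ge1$ and $E\ge0$. If a primitive ternary sum has at most $E$ exceptions and its three leading coefficients are at least $1/D$, then its degrees and its height are bounded by an effectively computable constant depending only on $D$ and $E$. In particular, only finitely many triples of polynomials in $\z[x]$, of whatever degrees, form a primitive regular ternary sum.
\end{thm}

The leading coefficient of $P_{k,m}$ can be as small as $1/k!$, so figurate numbers need a separate argument.

\begin{thm}\label{thmfig}
Let $E\ge0$. Among all sums
$$
a_1P_{k_1,m_1}(x_1)+a_2P_{k_2,m_2}(x_2)+a_3P_{k_3,m_3}(x_3)\qquad (a_i\ge1,\ k_i\ge2,\ m_i\ge3)
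$$
with integers $a_i$ satisfying $(a_1,a_2,a_3)=1$, only finitely many have at most $E$ exceptions.
\end{thm}

When the degrees are bounded, we obtain quantitative results, and we can treat every rank.

\begin{thm}\label{thmbounded}
For each $k\ge2$ there is a constant $C$ with the following property. Let $F$ be a primitive sum of rank $s\ge3$ whose summands have degree at most $k$.
\begin{enumerate}[(i)]
\item If $s=3$ and $H(F)>C$, then $F$ has at least $H(F)^{1/(k+2)}$ exceptions.
\item If $F$ is regular, then $F(\z_p^s)=\z_p$ for every prime $p>C$, and
$$
\sum_{i\,:\,H(f_i)\le C^s}\frac1{\deg f_i}\ge1.
$$
\end{enumerate}
\end{thm}

Thus a regular weighted sum $a_1f(x_1)+\cdots+a_sf(x_s)$ with $s\ge3$ and $g(f)=1$ satisfies $s\gg_k\log H(f)$. For polygonal numbers this was proved, in a sharper form, by B.~M.~Kim and Park \cite{KP}, who also show that the logarithm is the true order of magnitude.

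Our last result classifies the ternary sums that satisfy the local-global principle for almost all integers. They are exactly those whose degrees form a Platonic triple.

\begin{thm}\label{thmdensity}
The exceptions of a ternary sum have density zero if its degrees are, in some order,
$$
(2,2,k),\quad (2,3,3),\quad (2,3,4)\quad\text{or}\quad(2,3,5).
$$
In every other case they have positive lower density.
\end{thm}

For sums of pure powers, the first assertion goes back to Davenport and Heilbronn, Roth, and Vaughan; see \cite[Chapter 8]{V}. For the degrees $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, the second assertion rests on a bias in the number of solutions modulo $p$. That bias is known for sums of cubes (see, for example, \cite{BdR}), and we obtain it in general from del Pezzo surfaces.

Theorem \ref{thmmain} has no analogue in rank $4$. By Gauss's theorem, the sum
$$
p(2x_1^2-x_1)+p(2x_2^2-x_2)+p(2x_3^2-x_3)+x_4^{p-1}\qquad(x_i\in\z)
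$$
is regular for every odd prime $p$. We do not determine the finite sets in Theorems \ref{thmmain} and \ref{thmfig}, and we do not improve the numerical bound of \cite{K}. We also do not know whether the condition on the leading coefficients can be removed; see Remark \ref{rmklead}.

Section 2 contains the local and analytic lemmas. Theorems \ref{thmmain}--\ref{thmbounded} are proved in Section 3, and Theorem \ref{thmdensity} in Section 4. The plan for Theorem \ref{thmmain} is as follows. We use Weil's bound to find many small locally represented integers, in the spirit of Earnest's use of character sums \cite{E} (see also \cite{HK}). This settles bounded degree and leaves sums of degrees $(2,2,k)$ with $k$ large. A counting argument then bounds the discriminant of the quadratic part by $k^{2.01}$. The third summand has only about $k$ values below $(k/\log k)^k$. We exclude each of them by a congruence modulo an inert prime, as Erd\H os \cite{Er} and Richards \cite{R} did to produce gaps between sums of two squares. The difficulty is to keep the modulus below $(k/\log k)^k$. Burgess's estimate makes this possible by a narrow margin, which comes from the inequality $1.64<\sqrt e$.

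\section{Preliminaries}

We write $e(\alpha)=e^{2\pi i\alpha}$, and $\omega(n)$ for the number of distinct prime factors of $n$. We often use the bound $K^{\omega(n)}\ll_{K,\varepsilon}n^\varepsilon$. We also use Weil's bound
$$
\Bigl|\sum_{x\in\f_p}e(f(x)/p)\Bigr|\le(d-1)\sqrt p\qquad(f\in\f_p[x],\ 1\le d=\deg f<p).
$$
For this, the upper bound sieve and the distribution of primes, we refer to \cite{IK}. All constants in Sections 2 and 3 are effective.

For a summand $f$ with domain $I$, let $N_f(X)$ be the number of $x\in I$ with $f(x)\le X$.

\begin{lem}\label{lemcount}
Let $f$ be a summand of degree $d$ with leading coefficient $c$, and let $X\ge1$. Then $d!\,c$ is a positive multiple of $g(f)$, and the following hold.
\begin{enumerate}[(i)]
\item $N_f(X)\le d+4(X/c)^{1/d}$.
\item If $N_f(X)>d$, then $H(f)\ll_d X^{d+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $d!\,c$ is the $d$-th difference of $f$, which gives the first assertion. The set of real $x$ with $|f(x)|\le X$ is a union of at most $d$ intervals. By P\'olya's theorem \cite{AZ}, their total length is at most $4(X/2c)^{1/d}$. This proves (i).

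For (ii), take distinct $x_0=0,x_1,\dots,x_d\in I$ with $f(x_j)\le X$. Lagrange interpolation gives
$$
\frac1{d!}\le c=\sum_{j=0}^d\frac{f(x_j)}{\prod_{l\ne j}(x_j-x_l)}.
$$
So one of the denominators has absolute value at most $(d+1)!\,X$, and hence every $x_l$ is $O_d(X)$. The interpolation formula now shows that each coefficient of $f$ is $O_d(X^{d+1})$.
\end{proof}

\begin{lem}\label{lemball}
Let $f$ be a summand of degree $d$, let $p\nmid g(f)$ be a prime, and put $v=\ord_p(d!)$. Then $f(\z_p)$ contains a residue class modulo $p^{4v+1}$. If $p>2d$, it contains at least $p/2d$ residue classes modulo $p$.
\end{lem}

\begin{proof}
Since $p\nmid g(f)$, there is $u\ge0$ such that $\phi=p^uf$ lies in $\z_p[x]$ and has a unit coefficient. As $\phi(0)=0$, some coefficient of $\phi'$ has order at most $v$. If all values of $\phi'$ on $\z$ had order greater than $2v$, then its expansion in binomial polynomials would show that all its coefficients have order greater than $v$. Hence $\ord_p\phi'(x_0)\le2v$ for some $x_0$. By Hensel's lemma, $\phi(\z_p)\supseteq\phi(x_0)+p^{4v+1}\z_p$, and the first assertion follows.

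If $p>2d$, then $f\in\z_p[x]$, and $f'$ is nonzero modulo $p$. On the at least $p/2$ residues where $f'\not\equiv0$, the polynomial $f$ takes at least $p/2d$ values modulo $p$. Hensel's lemma applies to each of them.
\end{proof}

In the next two lemmas, $F$ is a primitive sum of rank $s\ge2$ whose summands have degree at most $k$. We put $p_0=8k^5$ and
$$
\nu(p)=|\{i:p\nmid g(f_i)\}|,\qquad P(F)=\prod_{p>p_0,\ \nu(p)=1}p .
$$
Note that $P(F)$ divides $g(f_i)g(f_j)$ whenever $i\ne j$.

\begin{lem}\label{lemlarge}
Let $p>p_0$. If $\nu(p)\ge2$, then $F(\z_p^s)$ contains all but at most $4k^4$ residue classes modulo $p$. If $\nu(p)\ge3$, then $F(\z_p^s)=\z_p$.
\end{lem}

\begin{proof}
Suppose that $p\nmid g(f_1)g(f_2)$, and let $R(n)$ be the number of solutions of $f_1(x_1)+f_2(x_2)=n$ over $\f_p$. By Parseval's identity and Weil's bound,
$$
\sum_{n\in\f_p}(R(n)-p)^2\le k^4p^2.
$$
Hence $R(n)>k^2$ for all but at most $4k^4$ residues $n$. At most $k^2$ points satisfy $f_1'(x_1)=f_2'(x_2)=0$. So each such $n$ has a nonsingular solution, and Hensel's lemma gives the first assertion. A third summand with content prime to $p$ takes at least $p/k>4k^4$ values modulo $p$, which gives the second.
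\end{proof}

\begin{lem}\label{lemsupply}
There is a constant $A=A(k)$ with the following property. Let $T$ be a set of $t$ primes, let $P=P(F)$, and let $X\ge A^{t+1}P^{3/5}$ be an integer. Then among any $X$ consecutive integers, the number that lie in $F(\z_p^s)$ for every $p\in T$ is
$$
\gg_{k,\varepsilon}XP^{-\varepsilon}(\log(t+3))^{-A}.
$$
\end{lem}

\begin{proof}
By Lemma \ref{lemball}, there is a class $n_0$ modulo an integer $M\ll_k1$, composed of primes $p\le p_0$, that lies in $F(\z_p^s)$ for all $p\le p_0$. Let $T'$ be the set of $p\in T$ with $p>p_0$ and $p\nmid P$. For $p\in T'$, let $B_p$ be the set of at most $4k^4$ classes excluded in Lemma \ref{lemlarge}. For $p\mid P$, let $f$ be the summand with $p\nmid g(f)$, and put
$$
w_p(n)=k^{-1}|\{x\in\f_p: f(x)=n,\ f'(x)\ne0\}|,\qquad w(n)=\prod_{p\mid P}w_p(n).
$$
Then $0\le w_p\le1$, and $w_p(n)>0$ implies $n\in f(\z_p)$. It therefore suffices to bound from below the sum $\Sigma$ of $w(n)$ over those $n$ in the given interval that are congruent to $n_0$ modulo $M$ and avoid every $B_p$.

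The mean value $\mu$ of $w$ is at least $(2k)^{-\omega(P)}$. By Weil's bound, its Fourier coefficient at a reduced fraction $a/r$ with $r\mid P$ has absolute value at most $2^{\omega(r)}r^{-1/2}$. Now sum $w$ over the part of the interval that lies in one class modulo $Q$, where $(Q,P)=1$. Summing geometric series, we obtain
$$
\frac{\mu X}{Q}+O\Bigl(\sum_{r\mid P}2^{\omega(r)}r^{1/2}\log 2r\Bigr)=\frac{\mu X}{Q}+O\bigl(3^{\omega(P)}P^{1/2}\log2P\bigr).
$$
Inclusion-exclusion over $T'$ gives
$$
\Sigma=\frac{\mu X}{M}\prod_{p\in T'}\Bigl(1-\frac{|B_p|}p\Bigr)+O\bigl((1+4k^4)^t\,3^{\omega(P)}P^{1/2}\log 2P\bigr).
$$
Each factor of the product is at least $1/2$, so the error is less than half the main term if $A$ is large. Finally, $\mu\gg P^{-\varepsilon}$, and the product is $\gg(\log(t+3))^{-A}$ by Mertens' theorem.
\end{proof}

Let $b=f_1(x_1)+f_2(x_2)$ be a binary sum with degrees $d_i$ and leading coefficients $c_i$. We define
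$$
\Delta(b)=(d_1!\,c_1)(d_2!\,c_2),
$$
a positive multiple of $g(f_1)g(f_2)$. Let $\beta_b(X)$ be the number of integers up to $X$ represented by $b$.

Suppose that both summands are quadratic, say $f_i=(a_ix^2+e_ix)/2$ with $a_i,e_i\in\z$. Then $\Delta=\Delta(b)=a_1a_2$ and
\begin{equation}\label{eqsquare}
b+\kappa=\frac{(2a_1x_1+e_1)^2}{8a_1}+\frac{(2a_2x_2+e_2)^2}{8a_2},\qquad\text{where }\kappa=\frac{e_1^2}{8a_1}+\frac{e_2^2}{8a_2}.
\end{equation}
Call a prime $q\nmid2\Delta$ {\it inert} if $-\Delta$ is not a square modulo $q$. For such $q$ the binary form in \eqref{eqsquare} is anisotropic modulo $q$, so
\begin{equation}\label{eqinert}
\ord_q(n+\kappa)=1\quad\Longrightarrow\quad n\text{ is not represented by }b.
\end{equation}

\begin{lem}\label{lembinary}
Let $b$ be a binary sum with degrees at most $k$, and let $\Delta=\Delta(b)$. For $X\ge3$ we have
$$
\beta_b(X)\ll_k X^{1/2}+X\Delta^{-1/2}\quad\text{and}\quad
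\beta_b(X)\ll_k X^{3/4}+X\Delta^{-1/4}(\log X)^{-1/8}.
$$
\end{lem}

\begin{proof}
The first bound follows from $\beta_b\le N_{f_1}N_{f_2}$ and Lemma \ref{lemcount}(i). The second follows by taking a geometric mean, once we know that $\beta_b(X)\ll X(\log X)^{-1/4}$. If some $d_i\ge3$, then even $\beta_b(X)\ll X^{5/6}$. If $\Delta>(\log X)^{1/2}$, we use the first bound.

In the remaining case, \eqref{eqinert} removes $q-1$ classes modulo $q^2$ for each inert prime $q$. The prime number theorem for progressions to a modulus $4\Delta\le4\log q$ is uniform and effective, by Page's theorem. It shows that the sum of $1/q$ over inert primes with $\exp(\sqrt{\log X})\le q\le X^{1/20}$ is $\frac14\log\log X+O(1)$. The upper bound sieve gives the required estimate.
\end{proof}

The last lemma supplies the inert primes for the proof of Theorem \ref{thmmain}. Part (i) is Vinogradov's argument for the least nonresidue. For related results on prime nonresidues, see Pollack \cite{P}.

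\begin{lem}\label{leminert}
Fix $B>0$ and let $k\to\infty$. Let $1\le\Delta\le k^{2.01}$ be an integer, and let $T$ be a set of at most $B\log k$ primes containing the prime divisors of $2\Delta$. Let $\cQ$ be the set of primes $q\notin T$ such that $-\Delta$ is not a square modulo $q$. Then, uniformly in $\Delta$ and $T$,
\begin{enumerate}[(i)]
\item $\sum_{q\in\cQ,\ q\le k}1/q\ge\frac12-o(1)$;
\item for large $k$, at least $k$ primes of $\cQ$ lie in $(k^{1.005},k^{1.64}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Burgess's theorem \cite{Bu} with $r=4$ says that a nonprincipal character to a cubefree modulus $m$ has sum $O_\varepsilon(u^{3/4}m^{5/64+\varepsilon})$ over any interval of length $u\ge1$. Let $\chi$ be the quadratic character of $\q(\sqrt{-\Delta})$. Its conductor divides $4\Delta$ and is an odd squarefree number times a divisor of $8$. Splitting into classes modulo $8$, we get
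$$
\sum_{n\le u}\chi(n)\ll u^{3/4}k^{0.1571}.
$$

Let $\lambda$ be the completely multiplicative function equal to $-1$ on $\cQ$ and to $1$ on all other primes. Then $\lambda=\chi*\psi$, where $\psi$ is multiplicative, and for $j\ge1$ we have $\psi(p^j)=1-\chi(p)$ if $p\in T$ and $\psi(p^j)=0$ otherwise. Since
$$
\sum_d\psi(d)d^{-3/4}\le\exp(O(|T|^{1/4}))=k^{o(1)},
$$
it follows that
\begin{equation}\label{eqS}
S(u):=\sum_{n\le u}\lambda(n)\ll u^{3/4}k^{0.1575}.
\end{equation}
In particular, $\lambda(n)=-1$ for $(\frac12+o(1))k$ integers $n\le k$. Each of them has a prime factor in $\cQ$, and (i) follows.

Put $Z_0=k^{1.005}$ and $Z=k^{1.64}$, and suppose that (ii) fails. Call a quantity {\it negligible} if it is $O(Z/\log^2Z)$. By \eqref{eqS},
\begin{equation}\label{eqsmall}
\sum_{d\le Z_0}(1+\log d)|S(Z/d)|\ll Z(Z_0/Z)^{1/4}k^{0.1575}\log k=Zk^{-0.00125}\log k,
\end{equation}
which is negligible. With $\Lambda$ the von Mangoldt function, we have
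$$
\sum_{d\le Z}\lambda(d)\Lambda(d)S(Z/d)=\sum_{n\le Z}\lambda(n)\log n.
$$
The right side is negligible by \eqref{eqS} and partial summation. On the left, we discard the terms $d\le Z_0$ by \eqref{eqsmall}. For $d>Z_0$ we may replace $\lambda(d)$ by $1$. Indeed, this affects only higher prime powers and fewer than $k$ primes, so the change is $O(Z(Z_0^{-1/2}+k/Z_0)\log Z)$. Hence $\sum_{Z_0<d\le Z}\Lambda(d)S(Z/d)$ is negligible. By the prime number theorem, so is
$$
\sum_{Z_0<d\le Z}(\Lambda(d)-1)S(Z/d)=\sum_{m\le Z/Z_0}\lambda(m)\sum_{Z_0<d\le Z/m}(\Lambda(d)-1)\ll\sum_{m\le Z}\frac{Z}{m\log^3Z}.
$$
Using \eqref{eqsmall} once more, we find that
$$
\sum_{n\le Z}(1*\lambda)(n)=\sum_{d\le Z}S(Z/d)
$$
is negligible. But $1*\lambda$ is nonnegative and equals $2$ at each prime outside $\cQ$. So this sum is at least $2(\pi(Z)-Z_0-k)\gg Z/\log Z$, a contradiction.
\end{proof}

\section{Proofs of the Finiteness Theorems}

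We begin with sums of bounded degree.

\begin{proof}[Proof of Theorem \ref{thmbounded}]
Implied constants depend only on $k$. Write $g_i=g(f_i)$, and order the summands so that $g_1\le g_2\le\cdots\le g_s$. Let $T$ consist of the primes up to $p_0$ and the prime divisors of $g_1g_2g_3$, and put $t=|T|$. By Lemma \ref{lemlarge}, $F(\z_p^s)=\z_p$ for all $p\notin T$.

Put $P=P(F)$. Since $P^2\mid g_1g_2g_3$, we have $P\le g_3^{3/2}$ and $A^{t+1}P^{3/5}\ll g_3^{19/20}$. So Lemma \ref{lemsupply} applies to every integer $X\ge g_3$ that is large in terms of $k$. With $\varepsilon=1/(10k)$, it shows that the number $L(X)$ of locally represented integers in $[0,X)$ satisfies
\begin{equation}\label{eqL}
L(X)\gg XP^{-\varepsilon}(\log\log X)^{-A}\gg X^{1-2\varepsilon}.
\end{equation}
If $b$ is the sum of any two of the summands, then $P\mid\Delta(b)$. Hence Lemma \ref{lembinary} gives
\begin{equation}\label{eqratio}
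\beta_b(X)\ll L(X)(\log X)^{-1/9}.
\end{equation}

(i) By Lemma \ref{lemcount}(ii), there is an integer $X_1\gg H(F)^{1/(k+1)}$ such that a summand of largest height takes at most $k$ values in $[0,X_1)$. The only value of $f_3$ in $[0,g_3)$ is $0$. So for $X=\max(X_1,g_3)$, some summand takes at most $k$ values in $[0,X)$. If $b$ is the sum of the other two, then $F$ represents at most $k\beta_b(X)$ integers in $[0,X)$. By \eqref{eqratio}, there are at least $L(X)/2$ exceptions when $H(F)$ is large. Now (i) follows from \eqref{eqL}, because $(1-2\varepsilon)/(k+1)>1/(k+2)$.

(ii) An integer below $g_3$ that is represented by $F$ is represented by $f_1+f_2$. So regularity and \eqref{eqratio}, with $X=g_3$, force $g_3\ll1$. This bounds the primes in $T$ and proves the first assertion. It also bounds $P$ and $t$, so Lemma \ref{lemsupply} gives $L(X)\gg X$ for large $X$.

Take $X=K^s$, where $K$ is a large integer depending on $k$. Let $J$ be the set of $i$ with $N_{f_i}(X)>k$, and put $\theta=\sum_{i\in J}1/\deg f_i$. By Lemma \ref{lemcount}(i), $F$ represents at most $(5k)^sX^\theta$ integers in $[0,X)$. If $\theta<1$, then $\theta\le1-1/k!$, and this number is at most $(5kK^{-1/k!})^sX<L(X)$. Therefore $\theta\ge1$. For $i\in J$ we have $H(f_i)\ll K^{s(k+1)}$ by Lemma \ref{lemcount}(ii), which proves the second assertion.
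\end{proof}

\begin{rmk}\label{rmkdegrees}
Let $F$ be a fixed primitive ternary sum with degrees $d_1,d_2,d_3$, and put $\theta=\sum1/d_i$. By Lemmas \ref{lemball} and \ref{lemlarge}, all nonnegative integers in some residue class are locally represented. Only $O(X^\theta)$ integers up to $X$ are represented. So if $\theta<1$, the exceptions have positive lower density. If $\theta\ge1$, then either all degrees are at most $6$, or two of them equal $2$. In view of Theorem \ref{thmbounded}(i), Theorems \ref{thmmain} and \ref{thmfig} will follow once we bound $k$ for sums of degrees $(2,2,k)$.
\end{rmk}

For the rest of this section, let $F=f_1(x_1)+f_2(x_2)+h(z)$ be a primitive sum with at most $E$ exceptions, where $f_1,f_2$ are quadratic and $\deg h=k\ge3$. Implied constants may depend on $E$, but not on $k$. We put
$$
g=(g(f_1),g(f_2)),\qquad g'=g(h),\qquad b=(f_1+f_2)/g,\qquad\Delta=\Delta(b).
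$$
Then $b$ is primitive and $(g,g')=1$. Let $T$ be the set of prime divisors of $2\Delta gg'$, and put $t=|T|$.

Let $\rho$ be the number of residues that $h$ takes modulo $g$. By the Chinese remainder theorem, $\rho$ is the product of the corresponding numbers for the prime powers $p^j\,\|\,g$. Each factor is at least $2$, since $h(0)=0$ and $p\nmid g'$. Hence
\begin{equation}\label{eqrho}
\rho\ge2^{\omega(g)}.
\end{equation}

Let $p\notin T$. By \eqref{eqsquare}, $gb$ represents over $\z_p$ every element outside one class modulo $p$. Since $h$ takes at least two values modulo $p$, we get $F(\z_p^3)=\z_p$. Consequently, for integers $n$ and $z$,
\begin{equation}\label{eqlocal}
n\in b(\z_p^2)\text{ for all }p\in T\quad\Longrightarrow\quad gn+h(z)\in F(\z_p^3)\text{ for all }p.
\end{equation}

\begin{lem}\label{lemkey}
There is an integer $X\ll(\rho\Delta)^{O(1)}$ such that
\begin{enumerate}[(i)]
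\item $h$ takes at least two values in $[gg',gX)$ on its domain;
\item $\rho\Delta^{1/2}\ll_\varepsilon(\rho\Delta)^\varepsilon N_h(gX)$ for every $\varepsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X=K^t\Delta$, where $K$ is a large integer depending on $E$. Let $L$ be the least number of integers, in any block of $X$ consecutive integers, that lie in $b(\z_p^2)$ for all $p\in T$. We have $P(b)\mid\Delta$ and $1\le t\le\log X$. So Lemma \ref{lemsupply}, applied to the quadratic sum $b$, gives
$$
L\gg_\varepsilon X\Delta^{-\varepsilon}(\log\log X)^{-A(2)}.
$$
Taking $\varepsilon=1/8$ and comparing with Lemma \ref{lembinary}, we can fix $K$ so that
$$
L>2\beta_b(X)+2E.
$$
By \eqref{eqlocal}, each of the $\rho$ classes modulo $g$ taken by $h$ contains at least $L$ locally represented integers in $[0,gX)$.

In particular, more than $2\beta_b(X)$ multiples of $g$ in $[0,gX)$ are represented by $F$. Their representations must use at least three values of $h$. These values are less than $gX$ and divisible by both $g$ and $g'$, which proves (i).

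It follows that $g'<X$. Thus $K^{\omega(g')}\ll X^{1/2}$, and
$$
X\le K^{1+\omega(\Delta)+\omega(g)+\omega(g')}\Delta\ll K^{\omega(g)}\Delta^2X^{1/2}.
$$
With \eqref{eqrho}, this gives $X\ll(\rho\Delta)^{O(1)}$. Finally, counting in all $\rho$ classes and using $X\ge\Delta$, we have
$$
\rho L/2\le\rho L-E\le N_h(gX)\,\beta_b(X)\ll N_h(gX)\,X\Delta^{-1/2}.
$$
The lower bound for $L$ now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that the leading coefficient of $h$ is at least $1/D$. We let $k\to\infty$ and derive a contradiction. Implied constants may depend on $D$ and $E$.

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eqstep1}
\log g\ll k\log\log k,\qquad\Delta\le k^{2.01},\qquad g'\le k^{O(1)},\qquad t\ll\log k.
\end{equation}
Let $X$ be as in Lemma \ref{lemkey}, and take $\varepsilon=10^{-4}$. For large $k$, Lemma \ref{lemcount}(i) gives
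$$
N_h(gX)\le k+4(DgX)^{1/k}\ll(k+g^{1/k})(\rho\Delta)^\varepsilon.
$$
Hence, by Lemma \ref{lemkey}(ii),
\begin{equation}\label{equpper}
\rho^{1/2}\Delta^{0.4998}\ll k+g^{1/k}.
\end{equation}
On the other hand, if $p^j\,\|\,g$, then by Lemma \ref{lemball} the polynomial $h$ takes at least $p^{j-4\ord_p(k!)}/2k$ values modulo $p^j$. Since $\ord_p(k!)\le k/(p-1)$, we obtain
\begin{align*}
\log g&\le\log\rho+\omega(g)\log2k+4k\sum_{p\mid g}\frac{\log p}{p-1}\\
&\ll\log\rho+\omega(g)\log k+k\log(\omega(g)+2).
\end{align*}
Put $\gamma=(\log g)/k$. By \eqref{eqrho} and \eqref{equpper}, both $\log\rho$ and $\omega(g)$ are $O(\log k+\gamma)$. Therefore
$$
\gamma\ll(\log k+\gamma)\frac{\log k}{k}+\log(\log k+\gamma),
$$
and so $\gamma\ll\log\log k$. The right side of \eqref{equpper} is then $O(k)$. This gives $\Delta\le k^{2.01}$, $\rho\ll k^2$, $\omega(g)\ll\log k$ and $g'<X\le k^{O(1)}$, and \eqref{eqstep1} follows.

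\smallskip
\noindent\textbf{Step 2.} We describe the exceptions to be constructed. Put $Y=(k/\log k)^k$. Let $\cA$ be the set of integers $a$ such that $ga\le Y$ and $ga$ is a value of $h$ on its domain. By Lemma \ref{lemcount}(i),
$$
|\cA|\le(1+o(1))k.
$$
By Lemma \ref{lemball}, there is a class $n_0$ modulo a divisor $M_0$ of $32\Delta gg'$ that lies in $b(\z_p^2)$ for all $p\in T$. Let $\kappa$ be attached to $b$ by \eqref{eqsquare}. By \eqref{eqinert} and \eqref{eqlocal}, an integer $gn\in[0,Y]$ is an exception of $F$ provided that $n\equiv n_0\pmod{M_0}$ and
\begin{equation}\label{eqcover}
\text{for each }a\in\cA\text{ there is an inert prime }q\text{ with }\ord_q(n-a+\kappa)=1.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We use the small inert primes. Let $\cQ$ be the set of inert primes that exceed $\log k$ and do not lie in $T$. By \eqref{eqstep1}, Lemma \ref{leminert} applies to $\cQ$. Choose the residues of $n$ modulo $q^2$, for $q\in\cQ$ with $q\le k$, independently and uniformly at random. For a given $a$, the probability that none of these primes satisfies $\ord_q(n-a+\kappa)=1$ is
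$$
\prod_{q\in\cQ,\ q\le k}\Bigl(1-\frac1q+\frac1{q^2}\Bigr)\le e^{-1/2}+o(1).
$$
We may therefore fix these residues so that the set $\cA'$ of elements $a$ not yet dealt with has size at most $(e^{-1/2}+o(1))k<k$.

\smallskip
\noindent\textbf{Step 4.} We use the large inert primes. By Lemma \ref{leminert}(ii), there are distinct primes $q_a\in\cQ\cap(k^{1.005},k^{1.64}]$ for $a\in\cA'$. We require $n\equiv a-\kappa\pmod{q_a}$. All the congruences imposed so far define one class $n_1$ modulo an integer $M$, with $0\le n_1<M$. By \eqref{eqstep1},
\begin{align*}
\log(4kgM)&\le\log(4kgM_0)+2\sum_{q\le k}\log q+1.64\,|\cA'|\log k\\
&\le(1.64\,e^{-1/2}+o(1))\,k\log k.
\end{align*}
Now $1.64\,e^{-1/2}<0.995$, whereas $\log Y=(1-o(1))k\log k$. Hence $4kgM\le Y$.

Consider the integers $n=n_1+Mu$ with $0\le u<4k$. For $a\in\cA'$ we have $q_a\,\|\,M$ and $q_a>4k$. So $\ord_{q_a}(n-a+\kappa)\ge2$ for at most one $u$. At least $3k$ values of $u$ therefore satisfy \eqref{eqcover}. By Step 2, $F$ has at least $3k>E$ exceptions, a contradiction.
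\end{proof}

\begin{rmk}\label{rmklead}
The modulus in Step 4 has logarithm of order $k\log k$. An arbitrary integer-valued polynomial need not leave this much room. For instance, $z+\binom zk$ takes $2k$ values below $4^k$. This is why the leading coefficients are restricted in Theorem \ref{thmmain}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thmfig}]
A polynomial $aP_{k,m}$ determines $a$, $k$ and $m$. So by Remark \ref{rmkdegrees} it is enough to bound $k$ when $h=g'\phi$, where $\phi=P_{k,m}$ has domain $\n_0$. Write $\ell(z)=(m-2)(z-1)+k$ for the last factor in \eqref{eqfig}.

We first claim that
\begin{equation}\label{eqfigrho}
g\le\rho\,(2k^2)^{\omega(g)}.
\end{equation}
It suffices to show that $\phi$ takes at least $p^j/2k^2$ values modulo each prime power $p^j$. For $p>2k$ this follows from Lemma \ref{lemball}. Let $p\le2k$, and let $p^v$ be the least power of $p$ exceeding $k$, so that $p^v\le2k^2$. Since $2\ell(0)-\ell(-1)=k$, there is $z_0\in\{0,-1\}$ with $\ord_p\ell(z_0)\le\ord_pk$. By \eqref{eqfig}, $z_0$ is a simple zero of $\phi$, we have $\ord_p\phi'(z_0)\le0$, and
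$$
\phi(z_0+p^vy)=\phi'(z_0)\,p^v\,yU(y)\qquad\text{with }U\in1+p\z_p[y].
$$
By Hensel's lemma, $y\mapsto yU(y)$ maps $\z_p$ onto itself. Hence $\phi(\z_p)\supseteq p^v\z_p$, and the claim follows.

Let $X$ be as in Lemma \ref{lemkey}, and put $N=N_h(gX)\ge3$. Part (ii) of that lemma gives $\rho\Delta\ll N^4$, so $X\le N^{O(1)}$. The function $h$ is increasing on $\n_0$, and $h(z+1)/h(z)\ge k/z$ for $z\ge1$. So part (i) gives $X\ge k/N$. Hence $N\ge k^{c}$ for a constant $c>0$. By \eqref{eqrho} and \eqref{eqfigrho}, we also have $\log(gX)\ll\log k\log N$.

Put $j=\min(k,N-2)$. Then
$$
gX\ge h(N-1)\ge\binom{N+k-2}{k}\ge\max(2,N/k)^j .
$$
If $N\ge k^2$, it follows that $k\ll\log k$. If $N<k^2$, it follows that $\min(k,k^c-2)\ll\log^2k$. In both cases $k$ is bounded.
\end{proof}

\section{A Proof of the Density Theorem}

\begin{proof}[Proof of Theorem \ref{thmdensity}]
After dividing by a common factor, we may assume that $F$ is primitive. Let $d_1\le d_2\le d_3$ be the degrees, let $c_i$ be the leading coefficients, and put $\theta=\sum1/d_i$. The triples listed in the theorem are those with $\theta>1$. Remark \ref{rmkdegrees} covers $\theta<1$. From now on, implied constants may depend on $F$.

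\smallskip
\noindent\textbf{(Case 1)} Suppose that $\theta=1$, so that the degrees are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $R_p(u)$ be the number of solutions of $F=u$ over $\f_p$.

\smallskip
\noindent\textbf{Step 1.} We find a set of primes $p$ with divergent sum of reciprocals, and residues $u_p$, such that $R_p(u_p)\le p^2-p/2$.

Let $V_u$ be the closure of the surface $F=u$ in $\mathbb P^3$, $\mathbb P(2,1,1,1)$ or $\mathbb P(3,2,1,1)$, respectively. In characteristic zero or large $p$, its part at infinity is the smooth genus one curve $\sum c_ix_i^{d_i}=0$. The surface is smooth along this curve and misses the singular points of the ambient space. So if $u$ is not one of the at most $10$ critical values of $F$, then $V_u$ is a del Pezzo surface of degree $3$, $2$ or $1$ \cite[Theorem III.3.5]{Ko}. By Weil's theorem \cite[Theorem 27.1]{M},
$$
|V_u(\f_p)|=p^2+\tau(u)p+1,
$$
where $\tau(u)\in\z$ is the trace of Frobenius on the geometric Picard group. With Hasse's bound for the curve at infinity, this gives
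$$
|R_p(u)-p^2-(\tau(u)-1)p|\le2\sqrt p .
$$
For critical $u$, Weil's bound for exponential sums gives $R_p(u)=p^2+O(p^{3/2})$. Since $\sum_uR_p(u)=p^3$, the sum of $\tau(u)-1$ over noncritical $u$ is $O(\sqrt p)$.

The geometric Picard group has rank at least $7$ and is generated by the finitely many exceptional curves. On the generic fibre, these curves are all defined over a finite extension of $\q(u)$. That extension is the function field of a geometrically irreducible curve $\Gamma$ over a number field $K$. If $p$ is large and splits completely in $K$, then a reduction of $\Gamma$ has $p+O(\sqrt p)$ points over $\f_p$. All but $O(1)$ of them lie above values $u$ for which every exceptional curve of $V_u$ is defined over $\f_p$. Thus $\tau(u)\ge7$ for $\gg p$ values of $u$. It follows that $\tau(u_p)\le0$ for some $u_p$, as required.

\smallskip
\noindent\textbf{Step 2.} We count in a progression. Fix a class $n_0$ modulo $M_0$ whose nonnegative members are all locally represented. Let $M$ be a product of distinct primes from Step 1, with $(M,M_0)=1$. There are $X/(M_0M)+O(1)$ integers $n\le X$ with $n\equiv n_0\pmod{M_0}$ and $n\equiv u_p\pmod p$ for all $p\mid M$. Any representation of one of them has $x_i\ll X^{1/d_i}$. So, as $X\to\infty$, the total number of their representations is at most
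$$
(C+o(1))X\prod_{p\mid M}\frac{R_p(u_p)}{p^3}\le(C+o(1))\frac XM\prod_{p\mid M}\Bigl(1-\frac1{2p}\Bigr),
$$
where $C$ is independent of $M$. Choose $M$ so that the last product is less than $1/(2CM_0)$. Then for large $X$, at least half of these integers are exceptions.

\smallskip
\noindent\textbf{(Case 2)} Suppose that $\theta>1$. Then $d_1=2$, and either $d_2=2$, or $d_2=3$ and $d_3\le5$. For large $N$, put $P_i=N^{1/d_i}$ and
$$
S_i(\alpha)=\frac1{P_i}\sum_{0\le x\le(N/c_i)^{1/d_i}}e(\alpha f_i(x)),\qquad S=S_1S_2S_3 .
$$
The function $r(n)=N\int_0^1S(\alpha)e(-n\alpha)\,d\alpha$ vanishes at every exception. Let $\fM(U)$ be the set of $\alpha\in\mathbb R/\z$ with $\|q\alpha\|\le U/N$ for some $1\le q\le U$. By Dirichlet's theorem, $\fM(\sqrt N)=\mathbb R/\z$. The standard estimates of Weyl and Hua used below can be found in \cite{H,V}.

\smallskip
\noindent\textbf{Step 1.} We show that, for some $\delta>0$,
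\begin{equation}\label{eqshell}
I(U):=N\int_{\fM(U)\setminus\fM(U/2)}|S|^2\ll U^{-\delta}\qquad(1\le U\le\sqrt N).
\end{equation}

Let $G_i(a/q)$ be the mean value of the periodic function $e(af_i(x)/q)$, and put $v_i(\gamma)=\int_0^{c_i^{-1/d_i}}e(\gamma c_iy^{d_i})\,dy$. For $(a,q)=1$, Hua's bound is $G_i(a/q)\ll q^{-1/d_i+\varepsilon}$. Also $v_i(\gamma)\ll(1+|\gamma|)^{-1/d_i}$. For $q,|\gamma|\le U$, summation over residue classes gives
\begin{equation}\label{eqmajor}
S_i(a/q+\gamma/N)=G_i(a/q)v_i(\gamma)+O(U^2/P_i).
\end{equation}
The domain in \eqref{eqshell} has measure $O(U^2/N)$, and its points have this form with $q(1+|\gamma|)>U/2$. So $I(U)\ll U^{2-2\theta+\varepsilon}$ when $U\le P_3^{1/4}$.

Now let $U>P_3^{1/4}$. Any $\alpha\notin\fM(U/2)$ has a reduced approximation $|\alpha-a/q|\le q^{-2}$ with $U/2<q\le2N/U$. Weyl's inequality then gives
$$
|S_i(\alpha)|\ll N^\varepsilon(U^{-1}+P_i^{-1})^{2^{1-d_i}},\qquad\text{and in particular}\quad|S_1(\alpha)|^2\ll N^\varepsilon/U .
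$$
Hua's lemma gives $\int_0^1|S_i|^{2j}\ll P_i^{-j+\varepsilon}$ for $j=1,2$. We next use Br\"udern's pruning argument \cite{Br}. Write $|S_3|^{2j}=\sum_{l\ll N}\psi_le(l\alpha)$, where $\psi_l\ge0$ and $\sum\psi_l\ll1$. Summing over all $a$ modulo $q$ and using the divisor bound, we get
$$
N\int_{\fM(U)}|S_3|^{2j}\le2U\sum_{q\le U}\sum_{q\mid l}\psi_l\ll N^\varepsilon U(UP_3^{-j}+1)\qquad(j=1,2).
$$
The case $j=1$ yields
$$
I(U)\ll N^\varepsilon(U^{-1}+P_2^{-1})^{2^{2-d_2}}(U/P_3+1).
$$
This saves a power of $N$ if $d_2=2$, and also if $d_2=3$ and $U\le N^{7/20}$, since then $P_3\ge N^{1/5}$. If $d_2=3$ and $U>N^{7/20}$, the Cauchy--Schwarz inequality and the case $j=2$ yield
$$
I(U)\ll\frac{N^\varepsilon}U(NP_2^{-2})^{1/2}(U^2P_3^{-2}+U)^{1/2}\ll N^{1/6+\varepsilon}(N^{-1/5}+U^{-1/2})\ll N^{\varepsilon-1/120}.
$$
This proves \eqref{eqshell}.

\smallskip
\noindent\textbf{Step 2.} We extract the main term. Fix a large integer $Q$ and put $M=Q!$. The arcs $\{a/M+\gamma/N:|\gamma|\le Q\}$ cover $\fM(Q)$. By \eqref{eqmajor}, their contribution to $r(n)$ is $\sigma_M(n)J_Q(n/N)+o(1)$ as $N\to\infty$, where
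$$
\sigma_M(n)=\sum_{a\bmod M}(G_1G_2G_3)\Bigl(\frac aM\Bigr)e\Bigl(-\frac{an}M\Bigr),\quad J_Q(u)=\int_{-Q}^Q(v_1v_2v_3)(\gamma)e(-\gamma u)\,d\gamma .
$$
Summing \eqref{eqshell} dyadically and applying Bessel's inequality, we obtain
\begin{equation}\label{eqbessel}
\limsup_{N\to\infty}\frac1N\sum_{n\le N}|r(n)-\sigma_M(n)J_Q(n/N)|^2\ll Q^{-\delta}.
\end{equation}
Since $\theta>1$, the function $v_1v_2v_3$ is integrable. So $J_Q$ converges uniformly, as $Q\to\infty$, to the density of the values of $\sum c_iy_i^{d_i}$. On $(0,1]$ this density is a positive multiple of $u^{\theta-1}$.

\smallskip
\noindent\textbf{Step 3.} We bound the main term from below. Let $\xi>0$. The number $\sigma_M(n)/M$ is the density of solutions of $F\equiv n\pmod M$, so $\sigma_M(n)$ is multiplicative in $M$. Write $M=M_1M_2$, where the primes of $M_1$ are at most $y$ and those of $M_2$ exceed $y$. By Parseval's identity and Hua's bound, the mean square of $\sigma_{M_2}-1$ is $O(\sum_{q>y}q^{1-2\theta+\varepsilon})$. So we can fix $y=y(\xi)$ such that $\sigma_{M_2}(n)\ge1/2$ outside a set of density at most $\xi$.

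For each $p\le y$, discard the integers in a small $p$-adic neighbourhood of the finitely many critical values of $F$. We can arrange that the discarded integers have density at most $\xi$ in all. Off the preimage of that neighbourhood, the gradient of $F$ on $\z_p^3$ is bounded away from zero, by compactness. Hensel's lemma then gives $\sigma_{p^j}(n)\gg_\xi1$, uniformly in $j$, for all remaining locally represented $n$.

Thus, for $Q$ large in terms of $\xi$, we have $\sigma_M(n)J_Q(n/N)\gg_\xi1$ for all but $(2\xi+o(1))N$ of the locally represented integers $n\in[\xi N,N]$. By \eqref{eqbessel}, the exceptions have upper density at most $3\xi+O_\xi(Q^{-\delta})$. Letting $Q\to\infty$ and then $\xi\to0$ finishes the proof.
\end{proof}

\end{document}
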